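# Stochastic Games with Late Information

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how late a player in a zero-sum stochastic game with limit-average rewards may learn the moves of his opponent without losing anything. Levy (2012) showed that slowly growing lags are harmless and that rapidly growing lags are not. We determine the exact boundary. Suppose the move of round $n$ is revealed $f(n)$ rounds later, where $f$ is non-decreasing. The player can guarantee the value in every finite stochastic game if and only if $\sum_i \exp(-c\,2^i/f(2^i))$ converges for every $c>0$. For regularly growing $f$ this says that $f(n)=o(n/\log\log n)$. If the series diverges for every $c$, as it does when $f(n)=\omega(n/\log\log n)$, then in every finite game he can guarantee no more than if the moves were never revealed. Both results extend to arbitrary noisy signals.

At the threshold, when $f(n)\sim\kappa n/\ln\ln n$, we compute the max-min value of the Big Match exactly. We also show that every lag is harmless in the limit superior sense. Our strategies build on the sampling technique that Hansen, Ibsen-Jensen and Koucký introduced to save memory.

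## 1 Introduction

Good play in a long game often requires reacting to what the opponent has done. It is natural to ask how quickly one must be able to react. We consider this question for finite two-player zero-sum stochastic games, the model of Shapley [17].

**Limit-average rewards.** With discounted rewards a player only needs to see the current state. With limit-average rewards this is no longer enough. Mertens and Neyman [12] proved that every finite stochastic game has a value for these rewards, but their $\varepsilon$-optimal strategies keep track of the rewards received, and hence of the opponent's actions.

**The Big Match.** The standard example is the Big Match of Gillette [5]. In each round Player 2 chooses a bit, and Player 1 simultaneously continues or stops. If he continues, he receives the bit. If he stops, he receives its complement in this and every later round. Blackwell and Ferguson [2] showed that he can guarantee $1/2$ when he sees the past bits. When he never sees them, he cannot guarantee any positive amount.

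**Information lags.** We study the range between these two cases. Player 1 sees the state at once, but he learns the opponent's action of round $n$ only in round $n+f(n)$. More generally, each round produces a prompt signal, which includes the new state, and a late signal, which is subject to the lag $f$.

**History of the problem.** Games with lags go back to Scarf and Shapley [15]. Shmaya [18] proved that games with Borel winning sets remain determined if every action is eventually observed, although their value may change. The question of which lags preserve the value of a stochastic game was raised by Levy [11]. He gave growth conditions under which the lag costs nothing, and conditions under which it hurts Player 1 in the Big Match. To our knowledge no necessary and sufficient condition was known, even for the Big Match. We do not restate or use Levy's particular rates, and we claim no novelty for the cases they already cover. For noisy signals without a lag, the max-min value was determined by Coulomb [4] and by Rosenberg, Solan and Vieille [14].

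**Relationship to strategies in small space.** Hansen, Ibsen-Jensen and Koucký [6] showed how to play the Big Match with very little memory. They divide time into epochs and sub-epochs. In each sub-epoch they restart a base strategy on a sparse sample of the rounds, and they make the restarts increasingly cautious so that the total risk is small. Later work has reduced the memory further and covered more games [7, 8]. We use their idea for a different resource: *if the sampled rounds are far enough apart, the base strategy experiences no lag at all.*

### 1.1 Our results

For a non-decreasing lag $f$ and $c>0$, let
$$\Phi_f(c)=\sum_{i\ge1}\exp\Big(-c\,\frac{2^i}{f(2^i)}\Big).$$
We call $f$ **short** if $\Phi_f(c)<\infty$ for every $c>0$, and **long** if $\Phi_f(c)=\infty$ for every $c>0$. For a given game, let $v^+$ be the max-min value when the late signals arrive at once, and let $v^-$ be the max-min value when they never arrive. If the late signal is the opponent's action, $v^+$ is the usual value. In the Big Match, $v^+=1/2$ and $v^-=0$.

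Theorems 1–3 hold both for uniform guarantees over all long horizons and for the expected $\liminf$ of the average reward. Precise definitions are in Section 2.

**The lags that cost nothing.**

**Theorem 1.** *If $f$ is short, then every finite stochastic game with lag $f$ has max-min value $v^+$. If $f$ is not short, then Player 1 cannot guarantee $1/2$ in the Big Match with lag $f$.*

In particular, if both players see each other's actions with short lags, the game keeps its value.

**The lags that make the information useless.**

**Theorem 2.** *If $f$ is long, then every finite stochastic game with lag $f$ has max-min value $v^-$. If $f$ is not long, then Player 1 can guarantee a positive amount in the Big Match with lag $f$.*

*Remark.* Every lag $f(n)=o(n/\log\log n)$ is short, and every lag $f(n)=\omega(n/\log\log n)$ is long. If $2^i/f(2^i)$ is eventually non-decreasing, then $f$ is short only if $f(n)=o(n/\log\log n)$, because a monotone summable sequence is $o(1/i)$.

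**The Big Match at the threshold.** For $0<v\le1/2$, let
$$I(v)=\sup_{\theta\ge0}\Big\{-\theta v-\int_0^1\ln\big(v+(1-v)e^{-\theta x}\big)\,\frac{dx}{x}\Big\}.\tag{1}$$
This is a continuous decreasing bijection from $(0,1/2]$ to $[0,\infty)$.

**Theorem 3.** *If $f(n)\sim\kappa n/\ln\ln n$ with $0<\kappa<\infty$, then the Big Match with lag $f$ has max-min value $I^{-1}(\kappa)$.*

Thus the whole drop from $1/2$ to $0$ takes place on the scale $n/\ln\ln n$.

**Arbitrary lags for $\limsup$.**

**Theorem 4.** *For every finite stochastic game, every lag and every $\varepsilon>0$, Player 1 has a strategy under which the expected $\limsup$ of the average reward is at least $v^+-\varepsilon$ against every strategy of Player 2.*

We do not determine the max-min value of general games for lags that are neither short nor long. Nor do we treat infinite action sets, which Levy considers for absorbing games.

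### 1.2 Our techniques

**Why the threshold is $n/\log\log n$.** The base strategy of [6], a variant of a strategy of Kohlberg [10], changes its stopping probability by a constant factor after each observation. By round $n$ there have been about $i=\log n$ epochs. For the risks to be summable, epoch $i$ must start with a stopping probability somewhat below $1/i$. Raising this to a constant takes about $\log i$ successive observations. Each must arrive before the next is made, and all must fit into one epoch. We keep track of the risk with capital processes, as in [16].

**Strategies for Player 2.** Player 2 tosses one coin for each stretch of rounds that is hidden by the lag. If an epoch contains few such stretches, atypical epochs occur infinitely often by chance alone. Accordingly, our series has the same form as Prokhorov's criterion for the strong law of large numbers [13].

**Generalizing to all finite games.** We show that a long block of rounds, played optimally for a suitable discount rate, behaves like one round of the Big Match. Controlling risk through the discount rate is the idea of Mertens and Neyman [12]. In a general game the opponent may be able to tell which blocks are sampled. For short lags we therefore run two interleaved samples that together cover all blocks. Interleaving is a familiar way to handle delays [19, 1].

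**Signals.** From [4, 14] we take the idea of pairing each mixed action of Player 2 with another that Player 1 cannot tell from it. From [14] we also take the distinction between frequent and rare actions, and the use of a semialgebraic double limit. We put these ideas in the form of an ordinary finite stochastic game. The Mertens–Neyman theorem applies directly to that game, and Player 2 can simulate it exactly even though all her actions may be revealed later.

## 2 Definitions

**Games.** We write $\Delta(X)$ for the set of probability distributions on a finite set $X$. A game $G$ consists of:

- finite sets $Z$ of states, $A$ and $B$ of actions, $S$ of prompt signals and $S'$ of late signals;
- an initial state $z_1$ and rewards $r:Z\times A\times B\to[0,1]$;
- a kernel $\psi^+:Z\times A\times B\to\Delta(S\times S')$ and a map $\zeta:S\to Z$.

In round $t$ the players simultaneously choose $a_t\in A$ and $b_t\in B$. Player 1 receives $r_t=r(z_t,a_t,b_t)$, which is not announced separately. A pair $(s_t,s'_t)$ is drawn from $\psi^+(z_t,a_t,b_t)$, and the next state is $z_{t+1}=\zeta(s_t)$. We let $\psi^-$ be the marginal of $\psi^+$ on $S$, and we put $\bar r_n=\frac1n\sum_{t\le n}r_t$. Rewards and kernels are extended linearly to mixed actions and to arbitrary non-negative weights on actions. Levy's setting is the case $s_t=z_{t+1}$ and $s'_t=b_t$.

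**Lags and strategies.** A *lag* is a non-decreasing function $f$ from the positive integers to the positive integers. The signal $s'_t$ *arrives* at the start of round $t+f(t)$. A strategy $\sigma$ of Player 1 chooses a mixed action as a function of his own past actions, the past prompt signals, and the late signals that have arrived. A strategy $\tau$ of Player 2 may depend on the entire past. By Kuhn's theorem she may also keep private random data.

One can instead measure lags backwards, letting Player 1 know in round $n$ the late signals up to round $n-g(n)$. Suppose $g\ge1$ and $n-g(n)$ are non-decreasing and the latter is unbounded. This is then our model with $f(t)=g(n)$, where $n$ is the first round with $n-g(n)=t$.

**Guarantees and max-min values.** Player 1 *can guarantee* $v$ if for every $\varepsilon>0$ there are $\sigma$ and $n_0$ such that, for every $\tau$,
$$\mathrm E_{\sigma,\tau}[\bar r_n]\ge v-\varepsilon\ \text{ for all }n\ge n_0,\qquad\text{and}\qquad \mathrm E_{\sigma,\tau}[\liminf_n\bar r_n]\ge v-\varepsilon.$$
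Player 2 *can defend* $v$ if for every $\varepsilon>0$ and every $\sigma$ there is a $\tau$ with $\liminf_n\mathrm E_{\sigma,\tau}[\bar r_n]\le v+\varepsilon$. By Fatou's lemma, this rules out each of the two requirements above, separately, for every number larger than $v$. All our negative results are proved in this form. If Player 1 can guarantee $v$ and Player 2 can defend it, then $v$ is the *max-min value*.

Let $G^+$ be the game in which both signals are prompt, and let $G^-$ be the game in which the late signal is deleted. Their max-min values are $v^+$ and $v^-$. The existence of these values, known from [4, 14], also follows from our proofs.

**The Big Match.** Here $b_t\in\{0,1\}$, the prompt signal is the state, and the late signal is $b_t$. Continuing pays $b_t$. Stopping in round $t$ pays $1-b_t$ in every round from $t$ on. We call $X_n=\frac1n\sum_{t\le n}b_t$ the *density* of the sequence $b$.

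**Observation 1.** *Until the game stops, Player 2 sees only the action "continue". Every strategy of hers is therefore equivalent to a mixture of fixed sequences $b$. A strategy of Player 1 amounts to unconditional probabilities $\pi_t(b)$ of stopping in round $t$, with $\sum_t\pi_t(b)\le1$, where $\pi_t$ depends only on the bits that have arrived by round $t$. Against a fixed $b$,*
$$\liminf_n\mathrm E[\bar r_n]=\mathrm E[\liminf_n\bar r_n]=\sum_t\pi_t(1-b_t)+\Big(1-\sum_t\pi_t\Big)\liminf_nX_n.\tag{2}$$

## 3 Strategies from sparse samples in the Big Match

Fix a target $v\in(0,1/2)$, and let
$$p=1-v,\qquad \Lambda(y)=\ln(v+pe^{-y})\quad(y\ge0).$$
The function $\Lambda$ is convex, with $\Lambda(0)=0$ and $\Lambda\le0$.

**Intuition.** Stopping with probability $\rho$ in round $t$ gains $\rho(p-b_t)$ relative to the target. We view this as a bet with stake $\rho$. Player 1 looks for bets that can lose only a little in total, and that win a lot whenever the density is low.

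A *betting scheme* consists of an initial capital $M_0$ and stakes $\rho_t(b)\ge0$, where $\rho_t$ depends only on the bits that have arrived by round $t$. We require that the capital
$$M_n=M_0+\sum_{t\le n}\rho_t\,(p-b_t)$$
is non-negative for all $n$ and $b$. Non-negative combinations and averages of schemes are schemes, as long as the initial capital and the stakes are finite.

**The base scheme.** A *sample* is a sequence of rounds $t_1<\dots<t_m$ with $t_{l+1}\ge t_l+f(t_l)$. Given weights $y_1,\dots,y_m\ge0$, the base scheme starts with capital 1. In round $t_l$ it stakes $(1-e^{-y_l})e^{-\Lambda(y_l)}$ times its current capital, and in other rounds it stakes nothing. The current capital is known, since all earlier bits of the sample have arrived. Checking both values of $b_{t_l}$ shows that this bet multiplies the capital by $\exp(-y_lb_{t_l}-\Lambda(y_l))$. The final capital is therefore
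$$\exp\Big(-\sum_{l=1}^m\big(y_lb_{t_l}+\Lambda(y_l)\big)\Big).\tag{3}$$

### 3.1 Large capital means play has stopped

**Lemma 5.** *Let $\delta>0$. Suppose there are a betting scheme, rounds $n_1<n_2<\cdots$ with $n_{j+1}\le(1+\delta)n_j$, and numbers $\Gamma_j\to\infty$, such that $X_{n_j}\le v$ implies $M_{n_j}\ge\Gamma_j$ for all $b$ and $j$. Then Player 1 can guarantee $v/(1+\delta)$.*

*Proof.* Let $0<\varepsilon<1$ and $v'=v/(1+\delta)$. Scale the scheme so that $M_0\le\varepsilon$, and then discard finitely many $j$ so that every $\Gamma_j\ge2$. Player 1 uses
$$\pi_t=\min\Big\{\rho_t,\ 1-\sum_{t'<t}\pi_{t'}\Big\}.$$
Fix $b$, and let $T\le\infty$ be the round in which he stops. For each $m$, the sum $\sum_{t\le m}\pi_t(p-b_t)$ is a convex combination of numbers of the form $M_t-M_0$. Hence
$$\mathrm E\big[\mathbf 1_{T\le m}(1-b_T-v)\big]\ge-\varepsilon.\tag{4}$$

If $X_{n_j}\le v$, then $\sum_{t\le n_j}\rho_t\ge M_{n_j}-M_0\ge1$, so $T\le n_j$ with probability 1. Thus, if $n_j\le N<n_{j+1}$ and $N<T$, we have $NX_N\ge vn_j\ge v'N$. It follows that $NX_N\ge v'N-n_1$ for every $N<T$. Taking $N=\min\{n,T-1\}$ gives
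$$n(\bar r_n-v')\ge-n_1+\sum_{m=1}^n\mathbf 1_{T\le m}(1-b_T-v).$$
By (4), $\mathrm E[\bar r_n]\ge v'-\varepsilon-n_1/n$. Observation 1 gives the $\liminf$ guarantee and extends both guarantees to all strategies of Player 2. ∎

### 3.2 A positive guarantee when the lag is not long

**Lemma 6.** *If $\Phi_f(c)<\infty$ for some $c>0$, then Player 1 can guarantee a positive amount.*

*Proof.* Choose $v$ so small that $\ln\frac1{2v}-4v\ln\frac1v\ge8c$. Let $y=\ln\frac1v$, so that $\Lambda(y)\le\ln(2v)$. Put $g_i=2^i/f(2^i)$, which tends to infinity.

For large $i$, let $m=\lfloor g_i/2\rfloor\ge g_i/4$. Split the last $mf(2^i)$ rounds of $[1,2^i]$ into residue classes modulo $f(2^i)$. Each class is a sample of size $m$ contained in $(2^{i-1},2^i]$. Take the average of the base schemes of these samples, with all weights equal to $y$.

If $X_{2^i}\le v$, then a sample contains on average at most $vg_i\le4vm$ ones. By (3) and Jensen's inequality, the final capital is then at least $e^{8cm}\ge e^{2cg_i}$.

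Multiply this scheme by $e^{-cg_i}$ and sum over all large $i$. The initial capital is at most $\Phi_f(c)$. Lemma 5 applies with $n_i=2^i$ and $\Gamma_i=e^{cg_i}$, so Player 1 can guarantee $v/2$. ∎

### 3.3 The strategy at the threshold

**Lemma 7.** *The function $I$ is a continuous decreasing bijection from $(0,1/2]$ to $[0,\infty)$. For $v<1/2$, the supremum in (1) is attained at the unique $\theta>0$ with $-\int_0^1\Lambda'(\theta x)\,dx=v$.*

*Proof.* Let $J(v,\theta)$ be the expression in braces in (1). It is continuous, and it is strictly decreasing in $v$ when $\theta>0$. Its derivative in $\theta$ is $-v-\int_0^1\Lambda'(\theta x)\,dx$. This derivative is continuous in $(v,\theta)$ and decreases strictly in $\theta$ from $1-2v$ to $-v$.

The maximizer is therefore unique and continuous in $v$. It is positive for $v<1/2$ and zero for $v=1/2$. Hence $I$ is continuous and strictly decreasing, with $I(1/2)=0$. Finally, $J(v,\theta)\to\theta$ as $v\to0$ by monotone convergence, so $I(v)\to\infty$. ∎

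**Lemma 8.** *If $f(n)\sim\kappa n/\ln\ln n$ and $I(v)>\kappa$, then Player 1 can guarantee $v$.*

*Proof.* Choose $\theta,\gamma>0$, $a\in(0,1)$ and $\kappa'>\kappa$ such that
$$-\theta v-\int_a^1\Lambda(\theta x)\,\frac{dx}x\ge(1+2\gamma)\kappa'.$$
For large $n$, put $h=\kappa'/\ln\ln n$ and $m=\lceil\ln(1/a)/h\rceil$. For a phase $\phi\in[0,1)$, consider the points $x_l=e^{-(l+\phi)h}$, where $0\le l<m$. The rounds $\lceil nx_l\rceil$ lie in $[an/2,n]$. Since $f(t)\sim\kappa t/\ln\ln n$ uniformly on this interval, for large $n$ we have
$$\lceil nx_l\rceil-\lceil nx_{l+1}\rceil\ge hnx_{l+1}-1\ge f(\lceil nx_{l+1}\rceil).$$
So these rounds, read in increasing order, form a sample.

Give round $\lceil nx_l\rceil$ the weight $\theta x_l$, and average the base scheme over a uniformly random phase. By (3) and Jensen's inequality, the logarithm of the final capital is at least
$$-\frac1h\int_{e^{-mh}}^1\big(\theta x\,b_{\lceil nx\rceil}+\Lambda(\theta x)\big)\frac{dx}x\ \ge\ \frac1h\Big(-\theta X_n-\int_a^1\Lambda(\theta x)\,\frac{dx}x\Big).$$
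Here we used $e^{-mh}\le a$ and $\Lambda\le0$. If $X_n\le v$, the final capital is thus at least $(\ln n)^{1+2\gamma}$.

Let $\delta>0$ and $n_j=\lceil(1+\delta)^{j/2}\rceil$. Multiply the scheme for $n_j$ by $j^{-1-\gamma}$ and sum over all large $j$. The initial capital is finite, and each round is used by finitely many of the schemes. Lemma 5 applies with $\Gamma_j=j^{-1-\gamma}(\ln n_j)^{1+2\gamma}\to\infty$. Since $\delta$ is arbitrary, Player 1 can guarantee $v$. ∎

## 4 Limits on what can be guaranteed in the Big Match

### 4.1 Periods and windows

Let $T_1=1$ and $T_{k+1}=T_k+f(T_k)$. *Period* $k$ consists of the rounds in $[T_k,T_{k+1})$. Since $f$ is non-decreasing, no late signal arrives during the period in which it is produced.

Given $K\ge2$, let $W_1=1$, and let $W_{j+1}$ be the least $T_k$ with $T_k\ge KW_j$. *Window* $j$ consists of the rounds in $[W_j,W_{j+1})$. Let $N_j$ be the number of periods in it. These periods start before $KW_j$ and have length at least $f(W_j)$, so
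$$N_j\le KW_j/f(W_j)+1.\tag{5}$$

**Lemma 9.** *If $\Phi_f(c)=\infty$, then $\sum_j\exp(-cN_j/(2K^2))=\infty$.*

*Proof.* Suppose $W_{j+1}>2KW_j$. Then the last period of window $j$ has length greater than $W_{j+1}/2$. Hence $f(W_{j+1})>W_{j+1}/2$, and (5) gives $N_{j+1}\le2K+1$. If this happens infinitely often, the series diverges.

Otherwise, for large $i$, let $j(i)$ be the least $j$ with $W_j\ge2^i$. Then $W_{j(i)}\le2K2^i$, so (5) gives $N_{j(i)}\le2K^2\,2^i/f(2^i)+1$. Each $j$ equals $j(i)$ for a bounded number of $i$. The series therefore diverges by comparison with $\Phi_f(c)$. ∎

The *$p$-coin sequence* is the random sequence with $b_t=\xi_k$ throughout period $k$, where $\xi_1,\xi_2,\dots$ are independent bits with mean $p$.

**Lemma 10.** *If the $p$-coin sequence satisfies $\liminf_nX_n\le u$ almost surely, then Player 2 can defend $\max\{1-p,u\}$.*

*Proof.* Fix a strategy of Player 1. The probability $\pi_t$ depends only on the coins of periods before the one containing $t$. Hence $\mathrm E[\pi_t(1-b_t)]=(1-p)\mathrm E[\pi_t]$. The right-hand side of (2) thus has expectation at most $\max\{1-p,u\}$, and some fixed $b$ does at least as well for Player 2. ∎

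### 4.2 A lag that is not short costs something

**Lemma 11.** *If $\Phi_f(c)=\infty$ for some $c>0$, then Player 2 can defend a number smaller than $1/2$.*

*Proof.* Take $K=2$. Choose $\alpha\in(0,1)$ with $\alpha\ln4\le c/8$, and $p\in(1/2,3/4)$ with $p(1-\alpha/8)<1/2$. Consider the $p$-coin sequence. Let $F_j$ be the event that the fraction of ones in window $j$ is at most $p(1-\alpha/2)$.

The $\lceil\alpha N_j\rceil$ longest periods of the window cover at least an $\alpha$ fraction of it. Their coins are all 0 with probability at least $4^{-\alpha N_j-1}$. The contribution of the other periods to the fraction of ones is independent of this event, and its mean is at most $p(1-\alpha)\le p(1-\alpha/2)^2$. By Markov's inequality, it is at most $p(1-\alpha/2)$ with probability at least $\alpha/2$. Lemma 9 now gives $\sum_j\Pr[F_j]=\infty$. The $F_j$ are independent, so almost surely infinitely many of them occur.

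For $j\ge2$, let $E_j$ be the event $X_{W_j-1}\le p(1+\alpha/4)$. By Markov's inequality, $\Pr[E_j]\ge\alpha/5$. Also, $E_j$ is independent of the family $F_j,F_{j+1},\dots$. Splitting according to the last $F_j$ that occurs (the Feller–Chung argument), we get
$$\Pr\Big[\bigcup_{j=m}^{m'}(E_j\cap F_j)\Big]\ge\frac\alpha5\Pr\Big[\bigcup_{j=m}^{m'}F_j\Big].$$
Letting $m'\to\infty$ and then $m\to\infty$ shows that $E_j\cap F_j$ occurs infinitely often with probability at least $\alpha/5$.

Window $j$ makes up at least half of the rounds before $W_{j+1}$. Hence $E_j\cap F_j$ implies $X_{W_{j+1}-1}\le p(1-\alpha/8)$. By Kolmogorov's zero-one law, $\liminf_nX_n\le p(1-\alpha/8)$ almost surely. Lemma 10 completes the proof. ∎

### 4.3 The matching bound at the threshold

**Lemma 12.** *If $f(n)\sim\kappa n/\ln\ln n$, $0<v<1/2$ and $I(v)<\kappa$, then Player 2 can defend $v$.*

*Proof.* Let $p=1-v$. By Lemma 10, it suffices to show that the $p$-coin sequence has $\liminf_nX_n\le v$ almost surely. We use Cramér's change of measure. Let $\theta$ be as in Lemma 7, and put $H(y)=y\Lambda'(y)-\Lambda(y)$. Then $H\ge0$ by convexity, and
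$$\int_0^1H(\theta x)\,\frac{dx}x=I(v).$$

Fix $K\ge2$. Since $f(n)=o(n)$, we have $W_{j+1}/W_j\to K$, and so $\ln\ln W_j\sim\ln j$. For the periods $k$ of window $j$, put $x_k=T_k/W_{j+1}$. These points partition $[W_j/W_{j+1},1]$ into intervals of length
$$f(T_k)/W_{j+1}=(1+o(1))\,\kappa x_k/\ln j,$$
uniformly in $k$. In particular, $N_j=O(\ln j)$.

Let $Q$ be the law under which the coins of window $j$ are independent and $\xi_k$ has mean $-\Lambda'(\theta x_k)$. The logarithm of its density with respect to the original law is
$$\ell_j=-\sum_k\big(\theta x_k\xi_k+\Lambda(\theta x_k)\big).$$
Let $Y_j$ be the number of ones in window $j$ divided by $W_{j+1}$. Approximating integrals by Riemann sums, we find
$$\mathrm E_Q[Y_j]\to-\int_{1/K}^1\Lambda'(\theta x)\,dx<v,\qquad \mathrm E_Q[\ell_j]=\sum_kH(\theta x_k)\le\Big(\frac{I(v)}\kappa+o(1)\Big)\ln j.$$
Under $Q$, the variance of $Y_j$ is $O(1/\ln j)$ and the variance of $\ell_j$ is $O(\ln j)$. By Chebyshev's inequality, the event that $Y_j\le v$ and $\ell_j\le\ln j$ has $Q$-probability at least $1/2$ for large $j$. Under the original law, therefore, $\Pr[Y_j\le v]\ge1/(2j)$.

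These events are independent, so almost surely infinitely many occur. Hence $\liminf_nX_n\le v+1/K$ almost surely, and $K$ was arbitrary. ∎

*Proof of Theorem 3.* By Lemmas 7 and 8, Player 1 can guarantee every $v<I^{-1}(\kappa)$. By Lemmas 7 and 12, Player 2 can defend every $v>I^{-1}(\kappa)$. ∎

## 5 Reduction of a block of a stochastic game to a single bet

In this section $\psi$ is either $\psi^+$ or $\psi^-$. A *signal* $s$ is an outcome of $\psi$, and $\zeta(s)$ is the next state it determines.

### 5.1 An auxiliary game

For $\eta\in(0,1)$ we define a stochastic game $G_\eta[\psi]$ with perfect monitoring. Its states are those of $Z$ together with an absorbing state $\top$ with reward 1. Player 1 chooses $a\in A$, and Player 2 chooses a pair $(y,y')\in\Delta(B)^2$. In state $z$ the reward is $r(z,a,y')$. For each signal $s$, play moves to $\zeta(s)$ with probability
$$q(s\mid z,a,y,y')=(1-\eta)\,\psi(s\mid z,a,y)+\eta\min\{\psi(s\mid z,a,y),\,\psi(s\mid z,a,y')\}.\tag{6}$$
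With the remaining probability it moves to $\top$. This probability is at most $\eta$, and it is zero if $\psi(z,a,y)=\psi(z,a,y')$. Thus $y$ governs the transitions and $y'$ governs the reward, and Player 2 runs a risk whenever the two can be told apart.

We make her action set finite as follows. The hyperplanes $\psi(s\mid z,a,y)=\psi(s\mid z,a,y')$ cut $\Delta(B)^2$ into finitely many polytopes, and rewards and transitions are affine on each. We allow Player 2 only the vertices of these polytopes. This set does not depend on $\eta$. Every pair $(y,y')$ has the same rewards and transitions as some mixture of vertices.

Let $u_{\eta,\lambda}\in[0,1]^Z$ be the value of $G_\eta[\psi]$ with discount rate $\lambda$. By Theorems A.1 and A.3 in the appendix, it is semialgebraic in $(\eta,\lambda)$, and the limits
$$u_\eta=\lim_{\lambda\to0}u_{\eta,\lambda},\qquad w=\lim_{\eta\to0}u_\eta$$
exist. We write $w^+$ and $w^-$ for the vector $w$ obtained from $\psi^+$ and $\psi^-$, respectively.

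**Lemma 13.** *There is an integer $d\ge1$ such that $\|u_{\eta,\lambda}-w\|_\infty=O(\lambda^{1/d^2})$ when $\eta=\lambda^{1/d}$.*

*Proof.* Let $\lambda_0(\eta)$ be the supremum of all $\ell\le1$ such that $\|u_{\eta,\lambda}-u_\eta\|_\infty\le\eta$ for all $\lambda<\ell$. This is a positive semialgebraic function. The function $\|u_\eta-w\|_\infty$ is semialgebraic and tends to 0. By Theorem A.3 there is a $d$ such that $\lambda_0(\eta)>\eta^d$ and $\|u_\eta-w\|_\infty\le\eta^{1/d}$ for all small $\eta$. For such $\eta$ we have $\|u_{\eta,\eta^d}-w\|_\infty\le2\eta^{1/d}$. ∎

### 5.2 Playing a block

Consider a block of $L$ consecutive rounds, renumbered $1,\dots,L$. Write
$$\tilde r=\frac1L\sum_{t=1}^Lr_t,\qquad\tilde w=\frac1L\sum_{t=1}^Lw(z_t),$$
and let $\mathcal H_t$ be the full history before the actions of round $t$. The next lemma lets Player 1 place a stake $\rho$ on the block. If an estimate $R$ of his reward falls below $\tilde w$, he is compensated in expectation by an increase in $w$.

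**Lemma 14.** *There are $C\ge1$ and $\gamma\in(0,1]$ such that the following holds with $e(L)=CL^{-\gamma}$. For every $L\ge2$ and $\rho\in[0,1]$ there are a stationary strategy $x$, a vector $u\in[0,1]^Z$ with $\|u-w\|_\infty\le e(L)$, and a function $R\in[0,1]$ of the states, Player 1's actions and the signals of the block. If Player 1 plays $x$ in the block, then after any earlier history and against any strategy of Player 2:*

1. $\mathrm E[u(z_{t+1})\mid\mathcal H_t]\ge u(z_t)-(\rho+e(L))/L$ *for* $1\le t\le L$;
2. $\mathrm E[w(z_{L+1})-w(z_1)+\rho(R-\tilde w)]\ge-e(L)$;
3. $\mathrm E[(R-\tilde r)^+]\le e(L)$.

*Proof.* Constants in the $O$-notation depend only on the game. Put
$$\lambda=(\rho+1/L)/L,\qquad\eta=\lambda^{1/d},\qquad u=u_{\eta,\lambda},\qquad\gamma=1/(4d^2).$$
Since $\lambda\le2/L$, Lemma 13 gives $\|u-w\|_\infty=O(L^{-\gamma})$. For each $z$, let $x_z$ be an optimal mixed action in Shapley's equation for $u(z)$. Write $Pu(z,y)=\sum_s\psi(s\mid z,x_z,y)\,u(\zeta(s))$.

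We have $q(s\mid z,a,y,y')\le\psi(s\mid z,a,y)$ and $u\ge0$. So Shapley's equation implies, for all $y,y'\in\Delta(B)$,
$$\lambda r(z,x_z,y')+(1-\lambda)Pu(z,y)+\eta\sum_{a:\,\psi(z,a,y)\ne\psi(z,a,y')}x_z(a)\ \ge\ u(z).\tag{7}$$
Taking $y'=y$ gives $Pu(z,y)\ge u(z)-\lambda$, which proves item 1.

*The worst reward consistent with the signals.* Call $a$ *frequent* at $z$ if $x_z(a)\ge L^{-1+1/(2d)}$. For $\mu\in\mathbb R_{\ge0}^B$ with total mass $|\mu|$, let
$$g_z(\mu)=\min\big\{r(z,x_z,\mu'):\ \mu'\ge0,\ |\mu'|=|\mu|,\ \psi(z,a,\mu')=\psi(z,a,\mu)\text{ for all frequent }a\big\}.$$
For $\mu\neq0$, apply (7) to the normalizations of $\mu$ and of a minimizer $\mu'$. Only infrequent actions appear in the sum, so the last term on the left is at most $\eta|A|L^{-1+1/(2d)}=O(L^{-1-\gamma})$. Hence, for all $\mu$,
$$\lambda g_z(\mu)+(1-\lambda)Pu(z,\mu)\ge|\mu|\big(u(z)-O(L^{-1-\gamma})\big).\tag{8}$$
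The linear program defining $g_z$ has one of finitely many constraint matrices, and its objective coefficients lie in $[0,1]$. By Theorem A.4, whenever $|\mu|=|\nu|$,
$$|g_z(\mu)-g_z(\nu)|=O\Big(\sum_{a\text{ frequent}}\|\psi(z,a,\mu)-\psi(z,a,\nu)\|_1\Big).\tag{9}$$

*The estimate $R$.* Let $\mu_z(b)$ be the fraction of the rounds of the block with $z_t=z$ and $b_t=b$, and put $R^*=\sum_zg_z(\mu_z)$. Player 1 need not know $\mu_z$, but he knows $|\mu_z|$. For frequent $a$ he can also compute
$$\hat\psi_{z,a}(s)=\frac{|\{t:z_t=z,\ a_t=a,\ s_t=s\}|}{L\,x_z(a)},$$
where $s_t$ denotes the $\psi$-signal of round $t$. We have
$$\hat\psi_{z,a}(s)-\psi(s\mid z,a,\mu_z)=\frac1{Lx_z(a)}\sum_{t=1}^L\mathbf 1_{z_t=z}\big(\mathbf 1_{a_t=a,\,s_t=s}-x_z(a)\psi(s\mid z,a,b_t)\big).$$
Given $\mathcal H_t$ and $b_t$, the $t$-th summand has mean 0 and variance at most $x_z(a)$. The left-hand side therefore has second moment at most $1/(Lx_z(a))\le L^{-1/(2d)}$.

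Let $\hat\mu_z$ minimize $\sum_{a\text{ frequent}}\|\psi(z,a,\nu)-\hat\psi_{z,a}\|_1$ over all $\nu\ge0$ with $|\nu|=|\mu_z|$. Define $R=\sum_zg_z(\hat\mu_z)$, which lies in $[0,1]$. Since $\mu_z$ is itself a candidate for $\nu$, the triangle inequality and (9) give
$$\mathrm E|R-R^*|=O(L^{-1/(4d)})=O(L^{-\gamma}).\tag{10}$$

*Item 3.* By the definition of $g_z$, we have $R^*\le\frac1L\sum_tr(z_t,x_{z_t},b_t)$. This average differs from $\tilde r$ by an average of $L$ martingale differences bounded by 1, which has expected absolute value at most $L^{-1/2}$. Together with (10), this proves item 3.

*Item 2.* Apply (8) to each $\mu_z$, sum over $z$, and multiply by $L$:
$$\lambda LR^*+(1-\lambda)\sum_tPu(z_t,b_t)\ge\sum_tu(z_t)-O(L^{-\gamma}).$$
Since $\mathrm E[Pu(z_t,b_t)]=\mathrm E[u(z_{t+1})]$, taking expectations gives
$$\mathrm E\Big[u(z_{L+1})-u(z_1)+\lambda L\Big(R^*-\frac1L\sum_tu(z_{t+1})\Big)\Big]\ge-O(L^{-\gamma}).$$
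Now replace $\lambda L$ by $\rho$, $u$ by $w$, $R^*$ by $R$, and the average over $z_2,\dots,z_{L+1}$ by the average over $z_1,\dots,z_L$. Each replacement changes the expectation by $O(L^{-\gamma})$. Item 2 follows for a sufficiently large $C$. ∎

## 6 Near-optimal strategies under short lags

In this section we use Lemma 14 with $\psi=\psi^+$ and $w=w^+$. To *play a block with stake $\rho$* means to use the stationary strategy of that lemma. Player 1 knows $R$ once all late signals of the block have arrived. Fix $\delta\in\{1/2,1/4,1/8,\dots\}$, and let $\beta=\delta/4$.

**The base strategy.** A *sample* is now a list of $m$ blocks such that all late signals of each block have arrived when the next block of the list begins. The sample has its own capital $M$, which starts at $e^{-\beta\delta m}$. Each of its blocks is played with stake
$$\rho=\begin{cases}\beta M&\text{if }M<1,\\0&\text{if }M\ge1.\end{cases}$$
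Afterwards $M$ is replaced by $M-\rho D$, where $D=R-\tilde w+\delta$. Since $|D|\le2$ and $|\beta D|\le1/2$, the capital stays positive. The sample *succeeds* if its capital becomes at least 1. From then on the capital does not change.

**Plans.** A *plan* consists of a fixed partition of all rounds into consecutive blocks of lengths $L_1,L_2,\ldots\ge2$, together with fixed disjoint samples of sizes $m_1,m_2,\dots$. Player 1 runs the base strategy on each sample and plays all other blocks with stake 0. The plan is *admissible* if
$$\sum_ke(L_k)\le\delta\qquad\text{and}\qquad\sum_je^{-\beta\delta m_j}\le\delta.$$
A subscript $k$ will denote a quantity belonging to block $k$.

### 6.1 Low rewards mean the sample succeeds

**Lemma 15.** *If a sample does not succeed, then the average of $R-\tilde w$ over its blocks is at least $-3\delta$.*

*Proof.* Each block of such a sample multiplies the capital by $1-\beta D$, and the final capital is below 1. Since $\ln(1-y)\ge-y-y^2$ for $|y|\le1/2$,
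$$0>-\beta\delta m-\beta\sum D-4\beta^2m.$$
Hence $\sum D>-2\delta m$, and the claim follows from $D=R-\tilde w+\delta$. ∎

### 6.2 Few samples succeed, and the state stays good

**Lemma 16.** *Under an admissible plan, against any strategy of Player 2:*

1. *the expected number of successful samples is at most 2;*
2. *$\mathrm E[w(z_t)]\ge w(z_1)-6\delta$ for all $t$, and $w(z_t)$ converges almost surely;*
3. *$\mathrm E\big[\sum_k(R_k-\tilde r_k)^+\big]\le\delta$.*

*Proof.* Item 3 follows by summing Lemma 14(3).

Let $t$ be the first round after block $k$. Summing Lemma 14(2) over the first $k$ blocks gives
$$\mathrm E[w(z_t)]-w(z_1)\ge-\delta+\mathrm E\Big[\sum_{l\le k}(\delta\rho_l-\rho_lD_l)\Big].$$
The sum $-\sum_{l\le k}\rho_lD_l$ is the total change in the capitals of all samples. If $\nu_k$ samples have succeeded within these blocks, this change is at least $\nu_k-\delta$. Therefore
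$$\mathrm E[w(z_t)]-w(z_1)\ge-2\delta+\mathrm E[\nu_k]+\delta\,\mathrm E\Big[\sum_{l\le k}\rho_l\Big].\tag{11}$$
The left-hand side is at most 1. This proves item 1, and it also shows that $\mathrm E[\sum_l\rho_l]<\infty$.

By (11), $\mathrm E[w(z_t)]\ge w(z_1)-2\delta$ whenever $t$ starts a block. By Lemma 14(1), within block $k$ this expectation drops by at most $\beta+3e(L_k)\le4\delta$. This proves the inequality in item 2.

For the convergence, put $Y_t=u_k(z_t)$ when $t$ is in block $k$. By Lemma 14(1), $\mathrm E[Y_{t+1}\mid\mathcal H_t]\ge Y_t-\epsilon_t$, where $\epsilon_t=(\rho_k+e(L_k))/L_k$, increased by $e(L_k)+e(L_{k+1})$ in the last round of the block. Since $\mathrm E[\sum_t\epsilon_t]<\infty$, the process $Y_t+\sum_{t'<t}\epsilon_{t'}$ is a submartingale bounded in $L^1$. Hence $Y_t$ converges almost surely. So does $w(z_t)$, because $|Y_t-w(z_t)|\le e(L_k)\to0$. ∎

### 6.3 The complete strategies

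**Proposition 17.** *If $f$ is short, then Player 1 can guarantee $w^+(z_1)$.*

*Proof.* *Epoch* $i$ consists of the rounds in $[2^i,2^{i+1})$. Let $\ell_i$ be the least power of two that is at least $\max\{f(2^{i+1}),2^i/i\}$, and put
$$m(i)=\frac{\delta2^i}{2\ell_i}\ge\frac\delta4\min\Big\{\frac{2^i}{f(2^{i+1})},\,i\Big\}.$$
Since $f$ is short, $\sum_ie^{-\beta\delta m(i)}<\infty$. In particular $m(i)\to\infty$. As $m(i)$ is a power of two, it is an integer for large $i$.

Choose a large $i_0$. The rounds before $2^{i_0}$ form one block. For $i\ge i_0$, divide epoch $i$ into $1/\delta$ *sub-epochs*, each made of $2m(i)$ blocks of length $\ell_i$. In each sub-epoch the odd blocks form one sample and the even blocks form another. These are samples because $\ell_i\ge f(2^{i+1})$. Epoch $i$ has $2/\delta$ samples and at most $i$ blocks, each of length at least $2^i/i$. The plan is therefore admissible when $i_0$ is large enough.

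Let $n\ge2^{i_0}$. Every sub-epoch that has begun by round $n$ has length at most $\delta n$. Let $U_n$ be the total length of the sub-epochs completed by round $n$ that contain a successful sample. Let $V_n=\sum_kL_k(R_k-\tilde r_k)^+$, summed over the blocks completed by round $n$. Apply Lemma 15 to the completed sub-epochs without a success, and use $r_t-w(z_t)\ge-1$ in all other rounds. This gives
$$\bar r_n\ge\frac1n\sum_{t\le n}w(z_t)-4\delta-\frac{2^{i_0}+U_n+V_n}{n}.\tag{12}$$
By Lemma 16, $\mathrm E[U_n]\le2\delta n$ and $\mathrm E[V_n]\le\delta n$. So, against every strategy of Player 2,
$$\mathrm E[\bar r_n]\ge w(z_1)-13\delta-2^{i_0}/n.$$

Lemma 16 also shows that almost surely $U_n$ is bounded and $(R_k-\tilde r_k)^+\to0$, so that $V_n/n\to0$. By (12), $\liminf_n\bar r_n\ge\lim_tw(z_t)-4\delta$ almost surely. The right-hand side has expectation at least $w(z_1)-10\delta$. Since $\delta$ can be arbitrarily small, the proposition follows. ∎

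**Proposition 18.** *For every lag, Player 1 has a strategy with $\mathrm E[\limsup_n\bar r_n]\ge w^+(z_1)-9\delta$ against every strategy of Player 2.*

*Proof.* Choose the blocks one after another. If block $k$ starts in round $n_k$, take $L_k\ge\max\{2,kn_k,f(n_k)\}$ so large that $e(L_k)\le\delta2^{-k}$. All late signals of block $k$ arrive by round $n_{k+1}+f(n_{k+1})\le n_{k+2}$. We may therefore cut the list of odd blocks into consecutive samples of sizes $m,m+1,m+2,\dots$. For large $m$ the plan is admissible.

Almost surely only finitely many samples succeed. By Lemma 15, infinitely many blocks then satisfy $R_k\ge\tilde w_k-3\delta$. Lemma 16 gives $\limsup_k\tilde r_k\ge\lim_tw(z_t)-3\delta$ almost surely. At the end of block $k$, the average reward of the whole play is at least $\tilde r_k-1/k$. Taking expectations and using Lemma 16(2) completes the proof. ∎

## 7 No late signal helps under a long lag

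**Intuition.** Player 2 simulates a good strategy in $G_\eta[\psi^-]$. When it prescribes $(y,y')$, she secretly plays $y'$ with probability $\eta$ and $y$ otherwise. The lag hides this choice for a whole period. Whatever leaks through the prompt signals is charged to the state $\top$. If the lag is long, then infinitely often she happens to play $y'$ throughout a window, and there the real rewards are as low as the simulated ones.

### 7.1 Simulating the auxiliary game

**Proposition 19.** *If $f$ is long, then Player 2 can defend $w^-(z_1)$.*

*Proof.* Write $\psi=\psi^-$ and $w=w^-$. Let $\delta\in(0,1/2)$, and choose $\eta$ with $u_\eta(z_1)\le w(z_1)+\delta$. By Theorem A.2, Player 2 has a strategy $\tau^*$ in $G_\eta[\psi]$ that holds the expected $\limsup$ of the average reward to at most $w(z_1)+2\delta$. We use the periods and windows of Section 4.1, with $K=1/\delta$.

*The strategy.* Player 2 maintains a simulated play of $G_\eta[\psi]$. This play copies the real states and Player 1's real actions until she becomes *exposed*. From then on it is in $\top$, and in the real game she plays a fixed action. Let $\xi_1,\xi_2,\dots$ be independent bits with mean $\eta$. While she is not exposed, she keeps a private mode $\chi_t\in\{0,1\}$ and acts as follows in round $t$.

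1. If $t$ is the first round of period $k$, she resets $\chi_t=\xi_k$.
2. She draws $(y_t,y'_t)$ according to $\tau^*$ and the simulated history. She plays $y_t$ if $\chi_t=0$, and $y'_t$ if $\chi_t=1$.
3. After seeing $a_t$ and $s_t$, she computes $\alpha=\psi(s_t\mid z_t,a_t,y_t)$ and $\alpha'=\psi(s_t\mid z_t,a_t,y'_t)$.
   - In mode 1, she becomes exposed with probability $1-\min\{\alpha,\alpha'\}/\alpha'$. Otherwise she stays in mode 1.
   - In mode 0, she switches to mode 1 with probability $\eta(1-\min\{\alpha,\alpha'\}/\alpha)$. Otherwise she stays in mode 0.

In each case the denominator is positive almost surely. Fix a strategy $\sigma$ of Player 1.

**Claim 20.** *The simulated play is distributed as a play of $G_\eta[\psi]$ under $\tau^*$ and some strategy of Player 1.*

To prove the claim, let $\mathcal G_t$ be the $\sigma$-field generated by:

- everything that happened in the periods before the one containing $t$, including modes and late signals;
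- Player 1's actions, the pairs $(y,y')$, the prompt signals and the exposure outcomes in the rounds of the current period before $t$.

These $\sigma$-fields increase with $t$, and $\mathcal G_t$ determines the simulated history. It also determines Player 1's information in round $t$, because no late signal of the current period has arrived.

We show by induction that $\Pr[\chi_t=1\mid\mathcal G_t]=\eta$ as long as Player 2 is not exposed. This is clear in the first round of a period. Suppose it holds in round $t$. The action $a_t$ and the pair $(y_t,y'_t)$ are drawn with fresh randomness from distributions determined by $\mathcal G_t$. So $a_t$, $(y_t,y'_t)$ and $\chi_t$ are independent given $\mathcal G_t$.

Condition on $\mathcal G_t$, $a_t$ and $(y_t,y'_t)$. Fix a signal $s$, with corresponding numbers $\alpha,\alpha'$. The probability that $s_t=s$ and Player 2 remains unexposed is
$$(1-\eta)\alpha+\eta\min\{\alpha,\alpha'\}=q(s\mid z_t,a_t,y_t,y'_t).$$
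The probability that this happens and she ends the round in mode 0 is
$$(1-\eta)\big(\alpha-\eta(\alpha-\min\{\alpha,\alpha'\})\big)=(1-\eta)\,q(s\mid z_t,a_t,y_t,y'_t).$$
The ratio of the two is $1-\eta$, which completes the induction.

The first of these formulas shows that the simulated state moves according to (6). Both this transition law and the law of $(y_t,y'_t)$ depend on $\mathcal G_t$ only through the simulated history. The claim therefore holds for the strategy that plays the conditional distribution of $a_t$ given the simulated history.

*Real and simulated rewards.* Let $r^*_t$ be the simulated reward, and let $U=\limsup_n\frac1n\sum_{t\le n}r^*_t$. By the claim, $\mathrm E[U]\le w(z_1)+2\delta$.

Put $Y_t=r_t-r^*_t$ if Player 2 is unexposed and in mode 1 in round $t$, and $Y_t=0$ otherwise. In the first case $b_t$ is drawn from $y'_t$ and $r^*_t=r(z_t,a_t,y'_t)$. So the $Y_t$ are bounded martingale differences, and $\sum_{t\le n}Y_t=o(n)$ almost surely.

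Call a window *active* if $\xi_k=1$ for all its periods $k$. Windows are active independently, with probabilities $\eta^{N_j}$. Since $f$ is long, Lemma 9 with $c=2K^2\ln(1/\eta)$ gives $\sum_j\eta^{N_j}=\infty$. Almost surely, then, infinitely many windows are active.

In every round of an active window, Player 2 is either in mode 1 or exposed, and in the latter case $r^*_t=1$. In both cases $r_t\le r^*_t+Y_t$. The rounds before window $j$ make up at most a $\delta$ fraction of the first $W_{j+1}-1$ rounds. Hence, almost surely,
$$\limsup_{j\to\infty,\ j\text{ active}}\ \bar r_{W_{j+1}-1}\le U+\delta.\tag{13}$$

*Fixing the coins.* Choose a value of $\xi=(\xi_k)_k$ such that infinitely many windows are active, (13) holds with conditional probability 1, and $\mathrm E[U\mid\xi]\le\mathrm E[U]$. Let $\tau$ be the strategy above with the coins fixed to this value. The ends of the active windows now form a deterministic sequence. Applying Fatou's lemma along this sequence to (13) gives
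$$\liminf_n\mathrm E_{\sigma,\tau}[\bar r_n]\le w(z_1)+3\delta.\qquad∎$$

### 7.2 Proof of the main results

*Proof of Theorems 1, 2 and 4.* The games $G^+$ and $G^-$ are games of our model with a constant late signal, so the lag plays no role in them. In $G^+$ both kernels can be identified with $\psi^+$, and in $G^-$ with $\psi^-$. Apply to each of them Proposition 17 with the short lag $f\equiv1$, and Proposition 19 with the long lag $f(n)=n$. This shows that their max-min values exist, and that
$$v^+=w^+(z_1),\qquad v^-=w^-(z_1).$$

Now consider $G$ with lag $f$. Every strategy of Player 1 in this game is available in $G^+$, so Player 2 can defend $v^+$. Every strategy of his in $G^-$ is available in this game, so he can guarantee $v^-$.

Theorem 1 now follows from Proposition 17 and Lemma 11. Theorem 2 follows from Proposition 19 and Lemma 6. Theorem 4 follows from Proposition 18. ∎

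## A Results used from the literature

The first two theorems concern a finite stochastic game with perfect monitoring, rewards $r$ and transition probabilities $P$.

**Theorem A.1 (Shapley [17]).** *For $\lambda\in(0,1)$, the $\lambda$-discounted value is the unique solution $u$ of the equations*
$$u(z)=\max_{x\in\Delta(A)}\ \min_{b\in B}\Big\{\lambda r(z,x,b)+(1-\lambda)\sum_{z'}P(z'\mid z,x,b)\,u(z')\Big\}.$$

**Theorem A.2 (Mertens and Neyman [12]).** *Let $v$ be the limit of the discounted value at the initial state as $\lambda\to0$. Player 1 can guarantee $v$. For every $\varepsilon>0$, Player 2 has a strategy $\tau$ such that $\mathrm E_{\sigma,\tau}[\limsup_n\bar r_n]\le v+\varepsilon$ for every $\sigma$.*

**Theorem A.3 (Semialgebraic functions; see [3, Chapter 2]).** *A function defined from semialgebraic functions by a first-order formula over the reals is semialgebraic. Every bounded semialgebraic $g:(0,1)\to\mathbb R$ has a limit at 0. If $g>0$, then for some integer $d\geq1$ we have $g(x)>x^d$ for all small $x$. If the limit is 0, then for some integer $d\geq1$ we have $|g(x)|\le x^{1/d}$ for all small $x$.*

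**Theorem A.4 (Hoffman [9]).** *For every real matrix $N$ there is a constant $C_N$ with the following property. If $\mu\ge0$ and the system $N\nu=h$, $\nu\ge0$ is feasible, then it has a solution with $\|\nu-\mu\|_1\le C_N\|h-N\mu\|_1$.*
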